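\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\title{Tail exponent for frictional force networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the tail exponent of contact forces in the force network ensemble of the triangular disc packing with Coulomb friction. The result covers every friction coefficient $\mu>0$ and every applied stress strictly below yield. Uniformly in the size of the system, a given normal force exceeds $u$ with probability $\exp(-\Theta(u^b))$. For $\mu\le\sqrt3$ we find $b=2$, which proves the Gaussian tail predicted by Tighe, van Eerd and Vlugt. For $\mu>\sqrt3$ their prediction fails: $b$ is an explicit continuous function of $\mu$ with values in $(1,2)$, and it tends to $1$ as $\mu\to\infty$.

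The proof uses convexity to reduce the question to a deterministic one, namely how fast a large force can be dispersed. Above $\sqrt3$, the Coulomb condition says that the stress function is subharmonic for a family of balanced random walks on the kagome lattice. We identify the exponent from an explicit homogeneous solution of the associated Bellman equation.
\end{abstract}

\maketitle

\section{Introduction}

The force network ensemble was proposed in \cite{SVHS} as a model for the forces inside a static granular material. One freezes the grains, prescribes the mean stress, and picks the contact forces uniformly among all those that keep every grain in equilibrium. A central question about this model is how rare large forces are. Early experiments and the scalar $q$-model suggested an exponential tail for granular forces \cite{Liu}. Simulations of the ensemble without friction showed a faster decay \cite{TSSMH}, which appears to be Gaussian in two dimensions \cite{EEHSV}.

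Tighe, van Eerd and Vlugt \cite{TEV} explained the Gaussian tail by a maximum entropy computation that neglects spatial correlations. They concluded that it persists for any finite friction coefficient, while infinite friction gives an exponential tail on the triangular lattice. The frictional case is the one where the ensemble is best motivated, because rigid frictional grains typically have undetermined contact forces; see the review \cite{TSVH}. To our knowledge, the tail had not been determined rigorously for any positive value of the friction coefficient.

Here we settle this question on the triangular lattice, for all friction coefficients $\mu>0$ and with or without shear. We prove upper and lower bounds of the form $\exp(-cu^b)$ with the same exponent $b$ (Theorem \ref{thm:main}). The Gaussian prediction is correct exactly when $\mu\le\sqrt3$. Past this threshold $b$ leaves the value $2$ with a square root singularity, and it is given by the closed formula \eqref{eq:b}. The exponent does not depend on the applied stress. We also find the order of the largest force in the system.

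Our method does not give the constant in front of $u^b$, and it does not cover disordered packings. It does explain the transition. Equilibrated forces are second differences of a scalar stress function defined on the contact points. For $\mu\le\sqrt3$, the Coulomb condition makes this function convex along three families of lines, so that a large force is felt without loss at all distances. For $\mu>\sqrt3$ the function is only subharmonic, for a family of martingale random walks, and the load can spread faster. In both cases the cost of a large force turns out to be the area needed to disperse it.

Several of our tools come from earlier work. Discrete stress functions go back to Maxwell, and were developed for frictional grains in \cite{BB,DM}. Narayanan \cite{Nar} combined the Brunn--Minkowski inequality with translation invariance to study random concave functions on the triangular lattice, whose Hessians are, up to sign, frictionless force networks. For balanced walks and their maximum principles we refer to \cite{Law,KT}. Homogeneous singular solutions of fully nonlinear elliptic equations are studied in general in \cite{ASS}. We compute ours by the wedge calculation familiar from reflected Brownian motion \cite{VW}, and transfer it to the lattice with a perturbed test function in the sense of \cite{Ev}. Apart from classical convex geometry, the only result we use without proof is an inequality of Fradelizi \cite{Fra}.

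Section \ref{sec:construction} introduces force networks and their stress functions, and ends with the main theorem. The proof has a probabilistic part and a deterministic part. Section \ref{sec:tail} deduces the theorem from two deterministic propositions, which are elementary for $\mu\le\sqrt3$. Section \ref{sec:exponent} proves these propositions for $\mu>\sqrt3$, and it is there that the formula for $b$ appears.

\section{Force network construction}\label{sec:construction}

In this section we define the model and rewrite its constraints as difference inequalities. The friction coefficient $\mu>0$ is fixed throughout.

\subsection{Triangular lattice}

\begin{notation}
Let $v_1=(1,0)$, $v_2=(\frac12,\frac{\sqrt3}2)$ and $v_3=v_2-v_1$, with indices taken modulo $3$. They generate the triangular lattice $\Lambda$, and we put a disc of diameter one at each point of $\Lambda$. The \emph{contacts} are the midpoints of the edges of $\Lambda$. They form the kagome lattice $\cK$. A contact $x$ has \emph{type} $k(x)=k$ if its edge is parallel to $v_k$. We write $B_R=\{x\in\cK:|x|\le R\}$, and $e^\perp$ for the vector $e$ rotated by $+\pi/2$.
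\end{notation}

\begin{notation}
The \emph{neighbours} of a contact $x$ of type $k$ are the four contacts $x\pm v_i/2$ with $i\ne k$. The type of $x\pm v_i/2$ is the index different from $i$ and $k$. For $\varphi:\cK\to\bbR$ and $i\neq k$ we set
\[
D_i\varphi(x)=\varphi(x+v_i/2)+\varphi(x-v_i/2)-2\varphi(x),\qquad \delta^\pm\varphi(x)=D_{k\pm1}\varphi(x).
\]
\end{notation}

\subsection{Construction}

\begin{definition}
A \emph{network} is a family $f=(n_x,t_x)_{x\in\cK}$ of pairs of real numbers. If $x=a+e/2$ is a contact of the disc $a\in\Lambda$, this disc exerts the force $F=n_xe+t_xe^\perp$ on the disc $a+e$. The network is \emph{balanced} if, summing over the six contacts of any disc,
\begin{equation}\label{eq:balance}
\sum (n_xe+t_xe^\perp)=0\qquad\text{and}\qquad \sum t_x=0 .
\end{equation}
It is \emph{admissible} if it is balanced and satisfies the Coulomb condition $|t_x|\le\mu n_x$ at every contact. A \emph{move} is a balanced network with finite support.
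\end{definition}

The two conditions in \eqref{eq:balance} are force balance and torque balance. They are preserved by the translations and rotations of $\Lambda$, which act transitively on $\cK$.

\begin{notation}\label{not:slack}
We set
\[
\lambda=\frac{\mu-\sqrt3}{\mu+\sqrt3}\in(-1,1),\qquad s_x^\pm=\frac{\mu n_x\mp t_x}{\mu+\sqrt3},
\]
and call the numbers $s_x^\pm$ the \emph{slacks} of the network. They determine it, they satisfy $s_x^++s_x^-=(1+\lambda)n_x$, and the Coulomb condition says that they are nonnegative. We also write $s_j$ with $j=(x,\pm)$. The \emph{class} of $j$ is the pair $(k(x),\pm)$, so there are six classes.

A network is \emph{constant} if it is invariant under translations by $\Lambda$. Force balance is then automatic. Hence a constant network is balanced if and only if its three slacks $s^+$ and its three slacks $s^-$ have the same sum.
\end{notation}

\begin{proposition}\label{prop:airy}
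For $\varphi:\cK\to\bbR$, define a network $f[\varphi]$ by
\[
n=\delta^+\varphi+\delta^-\varphi,\qquad t=\sqrt3\,(\delta^-\varphi-\delta^+\varphi).
\]
The balanced networks are exactly the networks $f[\varphi]$, and $f[\varphi]=0$ if and only if $\varphi$ is affine. The slacks of $f[\varphi]$ are
\begin{equation}\label{eq:slack}
s^\pm=\delta^\pm\varphi+\lambda\,\delta^\mp\varphi .
\end{equation}
\end{proposition}

\begin{proof}
For a triangular face $T$ of $\Lambda$, let $\ell_T$ be the affine function on $\bbR^2$ that agrees with $\varphi$ at the midpoints of the three sides. Let $x=a+e/2$, and let $T_+$ and $T_-$ be the faces to the left and to the right of the edge from $a$ to $a+e$. In the frame $(e,e^\perp)$ centred at $x$, the other midpoints are $(\pm\frac14,\frac{\sqrt3}4)$ for $T_+$ and $(\pm\frac14,-\frac{\sqrt3}4)$ for $T_-$. So $\ell_{T_+}-\ell_{T_-}$ vanishes at $x$ and has gradient
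\[
2(\delta^+\varphi-\delta^-\varphi)\,e+\tfrac2{\sqrt3}(\delta^+\varphi+\delta^-\varphi)\,e^\perp .
\]
In terms of the force $F=n_xe+t_xe^\perp$, this reads
\begin{equation}\label{eq:jump}
\ell_{T_+}(y)-\ell_{T_-}(y)=\tfrac2{\sqrt3}\,F^\perp\cdot(y-x),\qquad y\in\bbR^2 .
\end{equation}
Now $F^\perp\cdot(y-x)=F^\perp\cdot(y-a)+t_x/2$. Thus the six right hand sides around a disc add up to the zero function if and only if \eqref{eq:balance} holds at this disc. In particular $f[\varphi]$ is balanced.

Conversely, for a balanced network the equations \eqref{eq:jump} are consistent around each disc, so they have a solution $(\ell_T)$ on the whole plane. The two functions attached to a contact $x$ take the same value at $x$, and we call it $\varphi(x)$. The network is then $f[\varphi]$. It vanishes exactly when all the $\ell_T$ coincide. Formula \eqref{eq:slack} follows by substitution.
\end{proof}

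We call $\varphi$ a \emph{stress function} of $f[\varphi]$.

\begin{remark}
For $\mu>\sqrt3$ we have $\lambda>0$. Each of the two operators in \eqref{eq:slack} is then the generator of a nearest neighbour walk on $\cK$ with no drift, which favours one of the two lines through the current site. Admissibility means that $\varphi$ is subharmonic however the favoured line is chosen at each site.
\end{remark}

\subsection{Properties of stress functions}

We record two elementary estimates. The first is a discrete form of the planar embedding $W^{2,1}\subset L^\infty$.

\begin{proposition}\label{prop:osc}
There is $C$ such that, for all $\varphi$ and all $R\ge1$, some affine function $\ell$ satisfies
\[
\max_{B_R}|\varphi-\ell|\le CS,\qquad\text{where } S=\sum_{x\in B_{CR}}(|n_x|+|t_x|)\text{ and }(n,t)=f[\varphi].
\]
\end{proposition}

\begin{proof}
By \eqref{eq:jump}, within a bounded distance of a face $T$, the difference $|\varphi-\ell_T|$ is at most a constant times the sum of $|n|+|t|$ over a bounded neighbourhood of $T$. Let $m=\lceil4R\rceil$ and $\psi(i,j)=\varphi(v_1/2+iv_1+jv_2)$ for $|i|,|j|\le m$. It follows that the absolute values of all the second differences of $\psi$, pure and mixed, add up to $O(S)$.

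We can therefore choose a row $j_0$ along which the absolute second differences add up to $O(S/m)$. Then $\psi(\cdot,j_0)$ is within $O(S)$ of an affine function. Choose a column $i_0$ in the same way. Summing mixed differences over a rectangle gives
\[
\psi(i,j)=\psi(i,j_0)+\psi(i_0,j)-\psi(i_0,j_0)+O(S).
\]
Hence some affine $\ell$ satisfies $\varphi-\ell=O(S)$ at all these contacts. Finally let $x\in B_R$ lie on a side of $T$. The affine function $\ell_T-\ell$ is $O(S)$ at the corners of the cell of $v_1/2+\Lambda$ containing $x$, so it is $O(S)$ at $x$.
\end{proof}

\begin{proposition}\label{prop:cutoff}
Suppose that $\varphi(x)=O(|x|^\gamma)$, that its increments between neighbours are $O(|x|^{\gamma-1})$, and that $\delta^\pm\varphi(x)=O(|x|^{\gamma-2})$. Then for every $r\ge1$ there is a move that equals $f[\varphi]$ on $B_r$, vanishes outside $B_{4r}$, and has slacks $O(r^{\gamma-2})$ on $B_{4r}\setminus B_r$.
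\end{proposition}

\begin{proof}
Let $\eta$ be smooth, equal to $1$ for $|y|\le2$ and to $0$ for $|y|\ge3$. Put $\eta_r=\eta(\cdot/r)$ and take $f[\eta_r\varphi]$. The bound follows from
\[
D_i(\eta_r\varphi)=\eta_rD_i\varphi+\varphi D_i\eta_r+\sum_\pm\bigl(\eta_r(\cdot\pm\tfrac{v_i}2)-\eta_r\bigr)\bigl(\varphi(\cdot\pm\tfrac{v_i}2)-\varphi\bigr).\qedhere
\]
\end{proof}

\subsection{The ensemble and the main theorem}

A network is \emph{$L$-periodic} if it is invariant under $L\Lambda$. We then also view it on the torus $\cK/L\Lambda$, which has $3L^2$ contacts. Its mean stress per disc is
\[
\sigma(f)=L^{-2}\sum_{x\in\cK/L\Lambda}v_{k(x)}\otimes\bigl(n_xv_{k(x)}+t_xv_{k(x)}^\perp\bigr).
\]

\begin{definition}
Fix a constant balanced network $f^0$ with $|t_x|<\mu n_x$ for all $x$. Let $\cV_L$ be the vector space of balanced $L$-periodic networks with zero stress, and let $\cP_L$ be the set of admissible networks in $f^0+\cV_L$. The \emph{force network ensemble} $\bbP_L$ is the normalised Lebesgue measure on $\cP_L$.
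\end{definition}

On $f^0+\cV_L$ we have
\begin{equation}\label{eq:trace}
\sum_{x\in\cK/L\Lambda}n_x=L^2\tr\sigma(f^0).
\end{equation}
So $\cP_L$ is a compact polytope. It is invariant under translations by $\Lambda$ and has $f^0$ in its interior.

\begin{remark}
Averaging over translations shows that the stress of any admissible periodic network is the stress of a constant admissible one. The stresses $\sigma(f^0)$ therefore fill the relative interior of the cone of all stresses that the packing can sustain. Isotropic compression corresponds to $n\equiv1$ and $t\equiv0$.
\end{remark}

\begin{remark}\label{rq:move}
Take the tensor product of $a$ with the force balance equation at $a$, and sum over $a\in\Lambda$. This shows that a move has zero total stress. Its periodisation therefore belongs to $\cV_L$. We use the same letter for both when the support of the move embeds in the torus.
\end{remark}

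\begin{notation}\label{not:b}
If $\mu\le\sqrt3$, let $b=2$. If $\mu>\sqrt3$, let $\Delta=\sqrt{\lambda(8+11\lambda+8\lambda^2)}$ and
\begin{equation}\label{eq:b}
\theta=\arctan\frac{\Delta}{\lambda(5+4\lambda)},\qquad
\theta'=\arctan\frac{\Delta}{4+5\lambda},\qquad
b=\frac{2\theta}{\theta+\theta'} .
\end{equation}
Since $0<\lambda<1$ in this case, we have $0<\theta'<\theta<\pi/2$ and $1<b<2$. In both cases we put $\alpha=2-2/b$. Thus $\alpha=1$ for $\mu\le\sqrt3$, and $\alpha=1-\theta'/\theta$ otherwise.
\end{notation}

\begin{theorem}[Tail of the contact forces]\label{thm:main}
There are positive constants $c,C,u_0,L_0$, depending only on $\mu$ and $f^0$, such that the following holds for all $L\ge L_0$ and every contact $x$.
\begin{enumerate}
\item For all $u\ge u_0$ we have $\bbP_L(n_x\ge u)\le \exp(-cu^b)$. Moreover $n_x\le CL^{2/b}$ everywhere on $\cP_L$.
\item For $u_0\le u\le cL^{2/b}$ we have $\bbP_L(n_x\ge u)\ge \exp(-Cu^b)$.
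\item With probability at least $1-2/L$,
\[
c(\log L)^{1/b}\le\max_y n_y\le C(\log L)^{1/b}.
\]
\end{enumerate}
\end{theorem}

The prediction of \cite{TEV} is stated for the \emph{local pressure} $p$, which is the sum of the six normal forces on a given disc.

\begin{corollary}[Infinite volume]
The measures $\bbP_L$ are tight in the product topology. Under any limit point $\bbP$, both $-\log\bbP(n_x\ge u)$ and $-\log\bbP(p\ge u)$ are of order $u^b$ as $u\to\infty$. In particular these tails are Gaussian if and only if $\mu\le\sqrt3$.
\end{corollary}

\begin{proof}
Tightness follows from (1) and $|t_x|\le\mu n_x$. The portmanteau theorem, applied to the open set $\{n_x>u/2\}$ and the closed set $\{n_x\ge u\}$, carries (1) and (2) to the limit. The pressure lies between the largest of its six terms and six times that term.
\end{proof}

\begin{remark}
For $\mu=2$, $3$ and $10$, formula \eqref{eq:b} gives $b\approx1.72$, $1.44$ and $1.13$. Expanding it at the two ends yields
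\[
2-b\sim\frac{2}{3^{1/4}\pi}\sqrt{\mu-\sqrt3}\quad(\mu\downarrow\sqrt3),\qquad b-1\sim\frac4{\pi\mu}\quad(\mu\to\infty).
\]
\end{remark}

\section{Tail estimates}\label{sec:tail}

From now on, constants depend only on $\mu$ and $f^0$, unnumbered ones may change from line to line, and $L$ is assumed large. The exponent enters the proof through two deterministic statements. The first says that a large force cannot be dispersed faster than a certain rate. The second says that this rate is achieved.

\begin{proposition}\label{prop:spread}
There are $c>0$ and $R_0$ such that, for every admissible network, every contact $x_0$ of the disc at the origin and every $R\ge R_0$,
\[
\sum_{x\in B_R}n_x\ge cR^\alpha n_{x_0}.
\]
\end{proposition}

\begin{proposition}\label{prop:focus}
There are $c>0$ and $R_0$ such that, for every contact $x_0$ and every $R\ge R_0$, some move supported within distance $R$ of $x_0$ has all its slacks at least $-1$ and satisfies $n_{x_0}\ge cR^{2-\alpha}$.
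\end{proposition}

By symmetry, it is enough to prove Proposition \ref{prop:focus} for a single contact of our choice. For Proposition \ref{prop:spread}, it is enough to show that every stress function $\varphi$ of an admissible network satisfies
\begin{equation}\label{eq:growth}
\max_{B_R}\varphi-\varphi(x_0)\ge cR^\alpha n_{x_0}
\end{equation}
for all $R$ larger than a constant. Indeed we may then apply \eqref{eq:growth} to $\varphi-\ell$, with $\ell$ given by Proposition \ref{prop:osc}, use $|t|\le\mu n$, and replace $R$ by $R/C$.

\subsection{Small friction case}

Suppose that $\mu\le\sqrt3$, so that $-1<\lambda\le0$ and $\alpha=1$. Both propositions then have short proofs.

For an admissible network, \eqref{eq:slack} gives $\delta^\pm\varphi=(s^\pm-\lambda s^\mp)/(1-\lambda^2)\ge0$. Choose $i\ne k(x_0)$ with $D_i\varphi(x_0)\ge n_{x_0}/2$. The sequence $m\mapsto\varphi(x_0+mv_i/2)$ is convex, so for all integers $m\ge1$,
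\[
\varphi(x_0+mv_i/2)+\varphi(x_0-mv_i/2)-2\varphi(x_0)\ge m\,n_{x_0}/2 .
\]
This proves \eqref{eq:growth}.

For Proposition \ref{prop:focus} we use an enlarged version of the wheel move of \cite{TSSMH}. Fix an integer $m\ge1$ and put $t\equiv0$. For each of the six unit vectors $e\in\Lambda$ and each $0\le l<m$, put $n=m-l$ on the edge from $le$ to $(l+1)e$. For $1\le l\le m$, put $n=-1$ on all edges of the hexagon whose corners are the six points $le$. Put $n=0$ elsewhere. The forces exerted by a corner $le$ add up to $(m-l)e-(m-l+1)e+e=0$, and at all other discs they cancel in pairs. So this is a move. Its slacks are $(1+\lambda)n/2\ge-1$, and $n=m$ at the contacts of the origin. It remains to take $m=\lfloor R\rfloor-1$.

The case $\mu>\sqrt3$ of both propositions is treated in Section \ref{sec:exponent}. The rest of the present section is valid for all $\mu$.

\subsection{Core of the proof}

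We need to know that events involving $k$ slacks have a cost of order $k$. This is the content of the next two lemmas, whose proofs are postponed to Sections \ref{sec:room} and \ref{sec:moments}.

\begin{notation}
Let $u_1=1+\max_xn_x(f^0)$. For $u\in[u_1,\infty]$, let $Q_u=\cP_L\cap\{\max_xn_x\le u\}$. This is again a translation invariant polytope, and $Q_\infty=\cP_L$.
\end{notation}

\begin{lemma}\label{lem:room}
There is $\epsilon_0\in(0,1)$ such that, for all $u\in[u_1,\infty]$, every set $I$ of $k$ slacks of the torus and every $j\in I$,
\[
\bbP_L\bigl(s_i\ge\epsilon_0/2\text{ for all }i\in I,\text{ and }s_j\le2/\epsilon_0\ \big|\ Q_u\bigr)\ge\tfrac12(2e)^{-k}.
\]
\end{lemma}

\begin{lemma}\label{lem:moments}
There is $\beta>0$ such that, for every set $I$ of $k$ slacks of the torus,
\[
\E_L\exp\Bigl(\frac\beta2\sum_{j\in I}s_j\Bigr)\le2^k .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
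By translation invariance we may assume that $x$ is a contact of the disc at the origin. Balls of radius at most $L/3$ embed in the torus. Recall that $2-\alpha=2/b$.

(1) Proposition \ref{prop:spread} with $R=L/3$, together with \eqref{eq:trace}, gives $n_x\le CL^{2/b}$. For $R_0\le R\le L/3$, the same proposition, Lemma \ref{lem:moments} and Markov's inequality give
\[
\bbP_L(n_x\ge u)\le\bbP_L\Bigl(\sum_{y\in B_R}n_y\ge cR^\alpha u\Bigr)\le\exp\bigl(C_1R^2-c_1R^\alpha u\bigr).
\]
The right hand side is at most $\exp(-C_1R^2)$ if $R\le R_u:=(c_1u/(2C_1))^{b/2}$. Take $R=\min(R_u,L/3)$, which exceeds $R_0$ when $u$ and $L$ are large. We may assume that $u\le CL^{2/b}$, since otherwise the probability is zero. Then $R^2\ge cu^b$, and (1) follows.

(2) Let $R=C_2u^{b/2}$ with $C_2$ large. Multiplying the move of Proposition \ref{prop:focus} by $\epsilon_0/2$, we get a move $\zeta_x$, supported within distance $R$ of $x$, with slacks at least $-\epsilon_0/2$ and with $n_x>u$. The restrictions on $u$ ensure that $R_0\le R\le L/3$.

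Let $E_x\subset\cP_L$ be the event that all slacks within distance $R$ of $x$ are at least $\epsilon_0/2$. By Remark \ref{rq:move}, $E_x+\zeta_x\subset\cP_L\cap\{n_x>u\}$. Adding $\zeta_x$ preserves volume, so Lemma \ref{lem:room} gives
\[
\bbP_L(n_x>u)\ge\bbP_L(E_x)\ge e^{-CR^2}.
\]

(3) By (1) and a union bound, the upper bound fails with probability at most $1/L$ if $C$ is large. For the lower bound, let $u=c_2(\log L)^{1/b}$ and keep the notation of (2). Choose $N\ge cL^2/R^2$ contacts $x_1,\dots,x_N$ whose balls of radius $R$ are disjoint in the torus. A network in $(E_{x_i}\cap Q_u)+\zeta_{x_i}$ has a normal force larger than $u$ in the $i$-th ball, and none outside it. These $N$ subsets of $\cP_L$ are therefore disjoint. By Lemma \ref{lem:room},
\[
1\ge\sum_{i=1}^N\bbP_L(E_{x_i}\cap Q_u)\ge cL^2R^{-2}e^{-CR^2}\,\bbP_L(Q_u).
\]
Since $R^2=C_2^2c_2^b\log L$, we obtain $\bbP_L(Q_u)\le1/L$ when $c_2$ is small.
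\end{proof}

\subsection{Lower bound on the slacks}\label{sec:room}

Here we prove Lemma \ref{lem:room}. Write $Q=Q_u$, and let $\E_Q$ be the expectation for the uniform measure on $Q$. We first show that the centroid of $Q$ stays away from the Coulomb constraints.

\begin{lemma}\label{lem:mean}
There is $\epsilon_0\in(0,1)$, independent of $L$ and $u$, such that $\epsilon_0\le\E_Qs_j\le1/\epsilon_0$ for all $j$.
\end{lemma}

\begin{proof}
The $L^2$ slacks of a class have the same mean, so the upper bound follows from \eqref{eq:trace}.

For a contact $x$ of the torus, let $e_x\in\cV_L$ be the move $f[\mathbf 1_{\{x\}}]$. It has bounded entries and is supported on five contacts. Both of its slacks at $x$ are equal to $-2(1+\lambda)$. Consider the Minkowski sum of segments $Z=\sum_x[0,r]e_x$. If $r$ is a small enough constant, then $f^0+Z\subset Q$. By convexity, $Q+\epsilon Z$ lies in a translate of $(1+\epsilon)Q$. As $\dim\cV_L\le6L^2$, we get
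\begin{equation}\label{eq:zono}
\Vol(Q+\epsilon Z)\le(1+\epsilon)^{6L^2}\Vol(Q).
\end{equation}

Let $h_x(f)$ be the length of the interval $\{\tau:f+\tau e_x\in Q\}$. By Fubini's theorem,
\[
\Vol\bigl(Q+\epsilon[0,r]e_x\bigr)=\Vol(Q)\bigl(1+\epsilon r\,\E_Q[1/h_x]\bigr).
\]
The derivative of $\Vol(Q+\epsilon Z)$ at $\epsilon=0$ is a multiple of a mixed volume, so it is additive in $Z$ \cite[Section 5.1]{Sch}. Differentiating \eqref{eq:zono} thus gives $r\sum_x\E_Q[1/h_x]\le6L^2$. By translation invariance each $\E_Q[1/h_x]$ is at most $6/r$, and Jensen's inequality yields $\E_Qh_x\ge r/6$.

Conditionally on the line $f+\bbR e_x$, the parameter $\tau$ is uniform on an interval of length $h_x$. On this interval $s_x^\pm$ is a nonnegative affine function with slope $-2(1+\lambda)$. Its conditional mean is therefore at least $(1+\lambda)h_x$, which proves the lower bound.
\end{proof}

\begin{theorem}[\cite{Fra}]\label{thm:fradelizi}
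A log-concave probability density $g$ on $\bbR^k$ with mean $\bar y$ satisfies $g(\bar y)\ge e^{-k}\sup g$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:room}]
The vector $Y=(s_i)_{i\in I}$ is an affine image of a uniform point of $Q$. So it has a log-concave density $g$ on the affine hull of its support, whose dimension is at most $k$. Let $\bar y$ be its mean. By Theorem \ref{thm:fradelizi},
\[
g\Bigl(\frac{\bar y+y}2\Bigr)\ge\sqrt{g(\bar y)g(y)}\ge e^{-k}g(y).
\]
Let $A$ be the part of the support where $y_j\le2/\epsilon_0$. It has probability at least $1/2$, by Lemma \ref{lem:mean} and Markov's inequality. Integrating over $A$ shows that $Y\in(\bar y+A)/2$ with probability at least $\frac12(2e)^{-k}$. On this event all coordinates of $Y$ are at least $\epsilon_0/2$, and $Y_j\le2/\epsilon_0$.
\end{proof}

\subsection{Exponential moments}\label{sec:moments}

We turn to Lemma \ref{lem:moments}. The idea is that relaxing the constraints of any one class increases the entropy per disc by a constant. By concavity, tightening constraints must then have a linear cost. We start with a move that violates essentially one class only.

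\begin{lemma}\label{lem:onefacet}
Let $H=3/\epsilon_0$, and let $j$ be a slack at a contact of the disc at the origin. There is a move $\zeta$, independent of $L$, such that $s_j(\zeta)=-H$, its slacks in the class of $j$ are at least $-H-1$, and all its other slacks are at least $-\epsilon_0/2$.
\end{lemma}

\begin{proof}
Let $h$ be the constant network whose slacks are $-H$ in the class of $j$, $+H$ in one other class with the same sign, and $0$ in the four remaining classes. It is balanced by Notation \ref{not:slack}, so $h=f[\varphi]$ for some $\varphi$. By \eqref{eq:jump}, the gradients of the $\ell_T$ grow at most linearly. Hence Proposition \ref{prop:cutoff} applies with $\gamma=2$. It gives moves $h^{(r)}$ that equal $h$ on $B_r$, vanish outside $B_{4r}$, and have slacks bounded uniformly in $r$.

Put $\zeta=\frac1m\sum_{l=0}^{m-1}h^{(4^l)}$. Then $\zeta=h$ on $B_1$. At any contact $x$, all but at most one of the $h^{(4^l)}_x$ are equal to $h_x$ or to $0$. So $\zeta_x=\tau_xh_x+O(1/m)$ with $\tau_x\in[0,1]$, and it suffices to take $m$ large.
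\end{proof}

\begin{proposition}\label{prop:orthant}
There is $\beta>0$ such that, for every family $(y_j)$ of nonnegative numbers indexed by the slacks of the torus,
\[
\bbP_L(s_j\ge y_j\text{ for all }j)\le\exp\Bigl(-\beta\sum_jy_j\Bigr).
\]
\end{proposition}

\begin{proof}
For a real family $y$ with arbitrary signs, let
\[
V(y)=\log\Vol\{f\in f^0+\cV_L: s_j(f)\ge y_j\text{ for all }j\}\in[-\infty,\infty).
\]
This function is concave by the Brunn--Minkowski inequality. It is finite near $0$ and invariant under translations of the torus. It therefore has a supergradient $-\rho$ at $0$, and after averaging over translations we may assume that $\rho_j$ depends only on the class of $j$. Thus
\begin{equation}\label{eq:super}
V(y)-V(0)\le-\sum_j\rho_jy_j\qquad\text{for all }y.
\end{equation}
For $y\ge0$, the left hand side is the logarithm of the probability in the statement. So we only have to bound each $\rho_j$ from below.

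Fix $j$ and $\zeta$ as in Lemma \ref{lem:onefacet}. Let $y$ be $-H-1$ on the class of $j$ and $0$ elsewhere. Choose $N\ge cL^2$ translates $\zeta_1,\dots,\zeta_N$ of $\zeta$ with disjoint supports in the torus, and let $j_1,\dots,j_N$ be the corresponding translates of $j$. Given $f\in\cP_L$, call $i$ \emph{good} if all slacks of $f$ on the support of $\zeta_i$ are at least $\epsilon_0/2$ and $s_{j_i}(f)\le2/\epsilon_0$. By Lemma \ref{lem:room}, the number $G$ of good indices satisfies $\E_LG\ge cL^2$.

For $S\subset\{1,\dots,N\}$, let $A_S\subset\cP_L$ be the event that all $i\in S$ are good. The set $A_S+\sum_{i\in S}\zeta_i$ is contained in $\{s\ge y\}$. On this set, $s_{j_i}<0$ if and only if $i\in S$. Different subsets $S$ therefore give disjoint sets, and
\[
e^{V(y)-V(0)}\ge\sum_S\bbP_L(A_S)=\E_L2^G\ge2^{\E_LG}\ge e^{cL^2}.
\]
On the other hand, \eqref{eq:super} gives $V(y)-V(0)\le(H+1)L^2\rho_j$. Hence $\rho_j\ge c/(H+1)$ in each of the six classes.
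\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
Let $\nu$ be the measure on $[0,\infty)$ made of a unit atom at $0$ and the density $\frac\beta2e^{\beta y/2}$. Then $e^{\beta s/2}=\nu([0,s])$ for $s\ge0$. By Fubini's theorem and Proposition \ref{prop:orthant},
\[
\E_L\prod_{j\in I}e^{\beta s_j/2}=\int\bbP_L(s_j\ge y_j\text{ for }j\in I)\,\nu^{\otimes I}(\mathrm dy)\le\Bigl(\int e^{-\beta y}\,\nu(\mathrm dy)\Bigr)^k=2^k.\qedhere
\]
\end{proof}

\section{Identification of the exponent}\label{sec:exponent}

It remains to prove \eqref{eq:growth} and Proposition \ref{prop:focus} for $\mu>\sqrt3$. So we now have $0<\lambda<1$ and $\alpha=1-\theta'/\theta\in(0,1)$. We look for a stress function of size $|x|^\alpha$ for which, asymptotically, friction is fully mobilised at every contact. We first find its continuous profile and then correct it on the lattice. One perturbation of the result serves as a barrier in \eqref{eq:growth}, and the opposite perturbation produces the move.

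\subsection{A homogeneous solution}

\begin{proposition}\label{prop:Phi}
There is a positive function $\Phi$ on $\bbR^2\setminus\{0\}$, homogeneous of degree $\alpha$ and of class $C^2$ with locally Lipschitz Hessian, with the following property. At each point, let $q_i=\frac14\partial_{v_i}^2\Phi$, and let $q_{(1)}\le q_{(2)}\le q_{(3)}$ be these three numbers in increasing order. Then
\begin{equation}\label{eq:bellman}
(2+\lambda)\,q_{(1)}+3\lambda\,q_{(2)}+\lambda(1+2\lambda)\,q_{(3)}=0 .
\end{equation}
\end{proposition}

The three coefficients are decreasing. So the left hand side is the minimum of six linear elliptic operators, and \eqref{eq:bellman} is a Bellman equation.

\begin{proof}
We construct $\Phi$ in the sector $W$ between the rays spanned by $(1,0)$ and $(\sqrt3,1)$, and then reflect it. Let
\[
\omega=\frac{-\lambda(1-\lambda)+\mathrm i\Delta}{\sqrt3\,\lambda(2+\lambda)},\qquad z(y)=y_1+\omega y_2\quad(y\in\bbR^2).
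\]
Since $\Delta^2=\lambda(2+\lambda)^3-\lambda^2(1-\lambda)^2$, we have
\begin{multline}\label{eq:root}
(2+\lambda)z(v_1)^2+3\lambda z(v_2)^2+\lambda(1+2\lambda)z(v_3)^2\\
=\tfrac12\bigl[(2+\lambda)^2+2\sqrt3\,\lambda(1-\lambda)\omega+3\lambda(2+\lambda)\omega^2\bigr]=0 .
\end{multline}
We also compute
\[
\sqrt3+\omega=\frac{\lambda(5+4\lambda)+\mathrm i\Delta}{\sqrt3\,\lambda(2+\lambda)},\qquad
\sqrt3-\frac1\omega=\sqrt3\,\frac{4+5\lambda+\mathrm i\Delta}{(2+\lambda)^2}.
\]
These two numbers have arguments $\theta$ and $\theta'$ respectively. In particular $z$ maps $W$ onto the sector $0\le\arg z\le\theta$. On $W\setminus\{0\}$ we define
\[
\Phi(y)=\Re\Bigl(\frac{\mathrm i}\omega\,z(y)^\alpha\Bigr).
\]
It is positive, because $\arg(\mathrm i/\omega)\in(-\pi/2,0)$ and $\alpha\theta<\pi/2$. For any vector $v$,
\[
\partial_v\Phi=\alpha\,\Re\Bigl(\frac{\mathrm i}\omega\,z(v)\,z(y)^{\alpha-1}\Bigr),\qquad
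\partial_v^2\Phi=\alpha(\alpha-1)\,\Re\Bigl(\frac{\mathrm i}\omega\,z(v)^2\,z(y)^{\alpha-2}\Bigr).
\]
By \eqref{eq:root} it follows that, in $W$,
\begin{equation}\label{eq:linear}
(2+\lambda)q_1+3\lambda q_2+\lambda(1+2\lambda)q_3=0 .
\end{equation}

The normal derivative of $\Phi$ vanishes on both boundary rays. On the first, the normal $v=(0,1)$ has $z(v)/\omega=1$, and $z(y)$ is positive. On the second, the normal $v=(-1,\sqrt3)$ has $z(v)/\omega=\sqrt3-1/\omega$, of argument $\theta'$, while $z(y)^{\alpha-1}$ has argument $(\alpha-1)\theta=-\theta'$. This is the step that fixes the value of $\alpha$.

Next we check that $q_1\le q_2\le q_3$ in $W$. On each ray the mixed radial and normal derivative vanishes, so the Hessian is invariant under reflection in the ray. This gives $q_2=q_3$ on the first ray and $q_1=q_2$ on the second. By \eqref{eq:linear}, the vector $q=(q_1,q_2,q_3)$ is a multiple of
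\begin{equation}\label{eq:rays}
(-2\lambda,1,1)\ \text{ on the first ray},\qquad(-\lambda,-\lambda,2)\ \text{ on the second}.
\end{equation}
The radial second derivative is $\alpha(\alpha-1)\Phi/|y|^2<0$. It equals $4q_1$ on the first ray and $\frac43(4q_1-q_3)$ on the second, so both multiples are positive. Now $q$ is a real linear function of $z(y)^{\alpha-2}$, whose argument sweeps an interval of length $(2-\alpha)\theta=\theta+\theta'<\pi$. Hence, throughout $W$, the vector $q$ is a nonnegative combination of the two vectors in \eqref{eq:rays}. Both are nondecreasing, so \eqref{eq:linear} is the same as \eqref{eq:bellman}.

Finally, extend $\Phi$ to be invariant under the dihedral group of order $12$ generated by the reflections in the two rays. The even reflection of a smooth function with zero normal derivative is $C^2$ with locally Lipschitz Hessian. The group permutes the lines $\bbR v_i$, so \eqref{eq:bellman} holds everywhere.
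\end{proof}

\subsection{Discrete barriers}

\begin{notation}
Let $M\varphi=\min(\delta^+\varphi+\lambda\delta^-\varphi,\ \delta^-\varphi+\lambda\delta^+\varphi)$. Then $f[\varphi]$ is admissible if and only if $M\varphi\ge0$. Since $\lambda>0$, the operator $M$ is monotone:
\begin{equation}\label{eq:monotone}
\text{if $\varphi-\psi$ has a local maximum at $x$, then }M\varphi(x)\le M\psi(x).
\end{equation}
\end{notation}

The lattice $\cK$ has three types of sites, so $\Phi$ needs a correction that depends on the type. With $a_+=\max(a,0)$, let
\[
\chi_k=\frac{(q_{(2)}-q_k)_+}{2(1+2\lambda)}-\frac{\lambda\,(q_k-q_{(2)})_+}{2(2+\lambda)},\qquad
\Psi(x)=\Phi(x)+\chi_{k(x)}(x)\quad(x\in\cK).
\]

\begin{lemma}\label{lem:corrector}
We have $M\Psi(x)=O(|x|^{\alpha-3})$.
\end{lemma}

\begin{proof}
The functions $q_i$ and $\chi_k$ are locally Lipschitz and homogeneous of degree $\alpha-2$. They therefore vary by $O(|x|^{\alpha-3})$ within distance $1/2$ of a distant point $x$. If $x$ has type $k$ and $\{i,j,k\}=\{1,2,3\}$, this gives
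\begin{equation}\label{eq:expansion}
D_i\Psi(x)=q_i+2(\chi_j-\chi_k)+O(|x|^{\alpha-3}),
\end{equation}
with all functions evaluated at $x$. The formulas are symmetric in the three indices, so we may assume that $q_1\le q_2\le q_3$. Put
\[
d=\frac{2(q_3-q_2)}{2+\lambda}\ge0,\qquad d'=\frac{2(q_2-q_1)}{1+2\lambda}\ge0 .
\]
Then
\[
2q=d\,(-\lambda,-\lambda,2)+d'(-2\lambda,1,1),\qquad 4\chi=(d',0,-\lambda d).
\]
The first identity holds because both sides have the same consecutive differences and both satisfy \eqref{eq:linear}. Substituting in \eqref{eq:expansion}, we find that, up to $O(|x|^{\alpha-3})$,
\begin{align*}
(D_2\Psi,D_3\Psi)&=d\,(-\lambda,1)&&\text{if }k=1,\\
(D_1\Psi,D_3\Psi)&=(d+d')(-\lambda,1)&&\text{if }k=2,\\
(D_1\Psi,D_2\Psi)&=d'(-\lambda,1)&&\text{if }k=3 .
\end{align*}
The pair of second differences $(-\lambda,1)$ has slacks $0$ and $1-\lambda^2>0$. So the main term of $M\Psi$ vanishes in all three cases.
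\end{proof}

\begin{lemma}\label{lem:barrier}
There is $r_0\ge2$ such that the functions $\Psi^\pm=\Psi\pm\sqrt\Psi$ are defined and lie between $c|x|^\alpha$ and $C|x|^\alpha$ for $|x|\ge r_0-1$, and
\[
M\Psi^+(x)<0<M\Psi^-(x)\qquad\text{for }|x|\ge r_0 .
\]
Their increments between neighbours are $O(|x|^{\alpha-1})$, and their second differences are $O(|x|^{\alpha-2})$.
\end{lemma}

\begin{proof}
We have $\Psi=\Phi+O(|x|^{\alpha-2})$, $D_i\Psi=O(|x|^{\alpha-2})$, and
\[
\Psi(x\pm v_i/2)-\Psi(x)=\pm\tfrac12\partial_{v_i}\Phi(x)+O(|x|^{\alpha-2}).
\]
For large $|x|$, Taylor's formula gives
\[
D_i\sqrt\Psi=\frac{D_i\Psi}{2\sqrt\Psi}-\Gamma_i,
\]
where $\Gamma_i\ge0$ is comparable to $|x|^{-3\alpha/2}\sum_\pm(\Psi(x\pm v_i/2)-\Psi(x))^2$. The size estimates follow.

By Euler's identity, $|\nabla\Phi|\ge\alpha\Phi/|x|\ge c|x|^{\alpha-1}$. The two directions $v_i$ available at $x$ span the plane, so $\Gamma_i\ge c|x|^{\alpha/2-2}$ for at least one of them. Each slack gives weight at least $\lambda$ to each direction. Therefore
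\[
M\Psi^+\le\Bigl(1+\frac1{2\sqrt\Psi}\Bigr)M\Psi-c|x|^{\alpha/2-2},\qquad
M\Psi^-\ge\Bigl(1-\frac1{2\sqrt\Psi}\Bigr)M\Psi+c|x|^{\alpha/2-2}.
\]
Since $\alpha/2-2>\alpha-3$, Lemma \ref{lem:corrector} gives the required signs for large $|x|$.
\end{proof}

\subsection{Exponent}

\begin{proof}[Proof of \eqref{eq:growth} for $\mu>\sqrt3$]
Let $M\varphi\ge0$ and write $m(r)=\max_{B_r}\varphi$. Fix $r_1\ge r_0+1$ such that every point of $B_{r_0}$ is joined to $x_0$ by a path in $B_{r_1-1}$.

We first show that the force at $x_0$ produces some growth at a bounded distance. The function $h=m(r_1)-\varphi$ is nonnegative on $B_{r_1}$, and
\[
4h(x)=n_x+\sum_{x'\sim x}h(x'),
\]
where the sum is over the neighbours of $x$. Hence $h(x_0)\ge n_{x_0}/4$. Since $n\ge0$, we also have $h(x)\ge h(x')/4$ whenever $x\in B_{r_1-1}$ and $x'\sim x$. Following the paths, we obtain
\begin{equation}\label{eq:start}
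m(r_1)-m(r_0)=\min_{B_{r_0}}h\ge c\,n_{x_0}.
\end{equation}

Now let $R\ge r_1+1$, and take any number
\[
K>\frac{m(R)-m(r_0)}{\min_{R-1\le|x|\le R}\Psi^+}\ge0 .
\]
Consider $\varphi-m(r_0)-K\Psi^+$ on the annulus $r_0-1\le|x|\le R$. It is nonpositive for $|x|\le r_0$ and for $|x|\ge R-1$. In between it has no local maximum, by \eqref{eq:monotone} and $M\varphi\ge0>KM\Psi^+$. So it is nonpositive on the whole annulus, and in particular $m(r_1)-m(r_0)\le CK$. Letting $K$ decrease to its lower bound gives
\[
m(r_1)-m(r_0)\le CR^{-\alpha}\bigl(m(R)-m(r_0)\bigr)\le CR^{-\alpha}\bigl(m(R)-\varphi(x_0)\bigr).
\]
Together with \eqref{eq:start}, this is \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:focus} for $\mu>\sqrt3$]
Let $A$ be the maximum of $\Psi^-$ over $r_0-1\le|x|\le r_0+1$. Define $w=A$ on $B_{r_0+1}$ and $w=\max(A,\Psi^-)$ outside. Then $w\ge A$ everywhere, and $w\ge\Psi^-$ for $|x|\ge r_0-1$. At each contact $x$, either $w(x)=A$, or $|x|>r_0+1$ and $w(x)=\Psi^-(x)$. In both cases \eqref{eq:monotone} gives $Mw(x)\ge0$. Thus $f[w]$ is admissible.

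The function $w$ is bounded below and not constant, so it is not affine. Hence $f[w]\ne0$, and by the Coulomb condition there is a contact $x_*$ with $n_{x_*}(f[w])>0$.

By Lemma \ref{lem:barrier}, we can apply Proposition \ref{prop:cutoff} to $w$ with $\gamma=\alpha$ and $r=R/5$. For large $R$, the resulting move is supported within distance $R$ of $x_*$ and agrees with $f[w]$ at $x_*$. Its slacks are nonnegative on $B_r$ and at least $-CR^{\alpha-2}$ elsewhere. Multiplying it by $R^{2-\alpha}/C$ proves the proposition for the contact $x_*$, hence for all contacts. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
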